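\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\grad}{\nabla}
\newcommand{\dt}{\frac{d}{dt}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}:}

\begin{document}

\title{Global regularity results for exponential\\ Phan-Thien--Tanner viscoelastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exponential Phan-Thien--Tanner model for an incompressible viscoelastic fluid, without stress diffusion, in a smooth bounded domain with no-slip boundary conditions. In two dimensions we prove that strong solutions are global in time for data and forces of any size, and for all Reynolds and Weissenberg numbers. In three dimensions we prove the same for creeping flows and for small Reynolds numbers, with no restriction on the size of the elastic stress. An integration by parts in time reduces the singular part of the velocity gradient to a stationary Stokes problem. Its logarithmic loss is then balanced by the exponential relaxation.
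\end{abstract}

{\bf Keywords: }Viscoelastic fluids, Phan-Thien--Tanner model, global regularity, no-slip boundary, singular integrals.

\section{Introduction}

We consider the constitutive law
\begin{equation}\label{stress}
\si_t+u\cdot\grad\si=L\si+\si L^T-f(\tr\si)(\si-I),\qquad f(s)=\frac1\lambda e^{\ep(s-d)},
\end{equation}
for the conformation tensor $\si(x,t)$ of a polymeric liquid. It is a symmetric positive definite $d\times d$ matrix, with $d=2$ or $d=3$. The liquid is incompressible and sticks to the wall of a smooth bounded domain $\Omega\subset\R^d$,
\begin{equation}\label{incompressible}
\grad\cdot u=0,\qquad u|_{\partial\Omega}=0,
\end{equation}
and its velocity $u(x,t)$ obeys the balance of momentum
\begin{equation}\label{momentum}
\Rey\,(u_t+u\cdot\grad u)-\Delta u+\grad\pi=\kappa\,\grad\cdot\si+h.
\end{equation}
Here $\pi$ is the pressure, $h$ is a given force, and
$$
L=\grad u-\xi D,\qquad (\grad u)_{ij}=\partial_ju_i,\qquad D=\tfrac12(\grad u+\grad u^T).
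$$
The parameters are the Reynolds number $\Rey\geq0$, the relaxation time or Weissenberg number $\lambda>0$, the elastic modulus $\kappa>0$, the extensibility parameter $\ep>0$ and the slip parameter $\xi\in[0,1)$. The case $\xi=0$ corresponds to the upper convected derivative. The case $\Rey=0$ is known as creeping flow.

This is the exponential Phan-Thien--Tanner (PTT) model \cite{PTT77}, \cite{PT78}, written in terms of $\si$ instead of the polymer stress $\kappa(\si-I)$. It describes a network of chains whose junctions break faster when the chains are stretched, and it is one of the standard models for polymer melts and concentrated solutions. For $\ep=0$ and $\xi=0$ it becomes the Oldroyd-B model. If the exponential is replaced by its first order Taylor polynomial, one obtains the linear PTT model. Elastic stresses can make a flow chaotic even when inertia is negligible \cite{Groisman00}, so small Reynolds numbers are of physical interest and do not mean small solutions.

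The mathematical difficulty is that \eqref{stress} has no smoothing effect, while $\grad u$ depends on $\si$ through a singular integral of order zero. The term $L\si+\si L^T$ therefore behaves like vortex stretching, already in two dimensions and already for creeping flows. Whether large smooth solutions of models of Oldroyd-B type stay smooth is a long-standing question; see the survey \cite{Renardy21}.

For such models, strong solutions exist locally in time, and globally for small data \cite{Guillope90}, \cite{Fernandez98}; see \cite{Chen19} for the linear PTT law. Large global solutions are known for parallel shear flows \cite{Renardy09}. Global weak solutions were constructed for the corotational model in \cite{Lions00}, and for the Giesekus, PTT and FENE-P models in \cite{Masmoudi11}; see also \cite{Bulicek22}. Breakdown criteria of Beale--Kato--Majda type were found in \cite{Chemin01}, \cite{Kupferman08}, \cite{Lei10}. If a Laplacian is added to the stress equation, the 2D Oldroyd-B system is globally regular \cite{Constantin12}.

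Without stress diffusion, the large data regularity results that we know of for general flows concern models in which the stress is bounded a priori. This is the case for suspensions of rods, treated in \cite{Constantin08} in the plane and in \cite{Otto08} for creeping flows. It is also the case for the integral and differential models studied by Chupin in a 2D periodic box \cite{Chupin14}, \cite{Chupin18}. These are the results closest to ours. The exponential PTT model has no such bound: in steady extension $\tr\si$ grows like the logarithm of the strain rate. Moreover, the results with inertia just quoted are set in domains without boundary.

Here we settle the regularity problem for (\ref{stress},\ref{incompressible},\ref{momentum}) in two dimensions. For all values of the parameters, and for data and forces of any size, there is a unique global strong solution (Theorems \ref{Creeping} and \ref{TwoD}). In three dimensions the same is true when $\Rey=0$ (Theorem \ref{Creeping}), and when $\Rey$ is below a threshold that depends on no derivative of the initial stress (Theorem \ref{ThreeD}). In all these cases $\si$ and $\grad u$ are bounded in every $L^q$, $q<\infty$, uniformly in time, and $\|\si\|_{L^\infty}$ grows at most exponentially. To the best of our knowledge, these are the first large data regularity results for general flows of a PTT fluid. We do not treat the linear PTT, Giesekus or Oldroyd-B laws (see Remark \ref{borderline}). For large Reynolds numbers in 3D we only obtain a continuation criterion.

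Our main tool is the parabolic-elliptic method that Gancedo and Garc\'ia-Ju\'arez introduced for Boussinesq temperature fronts \cite{Gancedo20}. They integrate by parts in time in Duhamel's formula and use the transport equation of the temperature, so that a singular integral in space and time becomes a singular integral at a fixed time. Let $\mathbb P$ be the Leray projector, $A=-\mathbb P\Delta$ the Stokes operator, and $v=\kappa A^{-1}\mathbb P\,\grad\cdot\si$. In our setting the elastic contribution to the velocity is
\begin{equation}\label{decomposition}
\frac1\Rey\int_0^te^{-\frac{t-\tau}{\Rey}A}Av(\tau)\,d\tau=v(t)-e^{-\frac{t}{\Rey}A}v(0)-\int_0^te^{-\frac{t-\tau}{\Rey}A}v_t(\tau)\,d\tau .
\end{equation}
We use \eqref{stress} to show that $v_t$ can be estimated without any derivative of $\si$. It follows that the remainder $w=u-v$ is Lipschitz, with a bound that needs no control on $\|\si\|_{L^\infty}$ or $\grad\si$. The singular part $v$ solves a stationary problem, and its gradient costs exactly one logarithm, up to the boundary. Related corrections appear in \cite{Hmidi10} for the Boussinesq system and in \cite{Liu18} for micropolar fluids with no-slip conditions. A 3D result with small inertia for Boussinesq fronts was recently obtained in \cite{Miao26}.

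The exponential relaxation gives a second logarithm, $\|\si\|_{L^\infty}\lesssim\log\|\grad u\|_{L^\infty}$. This suggests an inequality $N'\leq CN\log N$ for $N\approx\log\|\grad\si\|_{L^p}$, which is of Osgood type, as in \cite{Beale84}, \cite{Yudovich95}. However, differentiating \eqref{stress} directly produces the coefficient $f'(\tr\si)|\si|$. It carries a third logarithm, and the resulting inequality would allow blow-up. We avoid this loss by differentiating $\log\tr\si$ and $\si/\tr\si$ separately, since the large coefficient then has a good sign. Similar variables are familiar in rheology and in numerical work \cite{McLeish98}, \cite{Fattal04}.

\medskip
The plan is the following. Section \ref{sec:2} contains the estimates for the Stokes system, the local theory and the basic uniform bounds. In Section \ref{sec:3} we control the stress in terms of the remainder $w$, which settles the case of creeping flows. In Section \ref{sec:4} we carry out the parabolic-elliptic reduction and prove the 2D result. Section \ref{sec:5} deals with 3D flows with inertia.

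\section{Functional Spaces and Preliminary Estimates}\label{sec:2}

We write $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$ for the norms of $L^q(\Omega)$ and $W^{k,q}(\Omega)$, and $|\cdot|$ for the Frobenius norm of a matrix. We also set
$$
D_t=\partial_t+u\cdot\grad,\qquad s=\tr\si .
$$
Note that $\tr L=0$ and $|L|\leq|\grad u|$, and that $|\si|\leq s$ when $\si$ is positive definite.

An exponent $p\in(d+2,\infty)$ is fixed throughout. We denote by $X_p$ the space of divergence-free fields in $W^{2-2/p,p}(\Omega)$ that vanish on $\partial\Omega$. By the choice of $p$, it embeds into $C^1(\overline\Omega)$. Our standing assumption on the data is
\begin{equation}\label{data}
\begin{gathered}
\si_0\in W^{1,p}(\Omega)\ \text{ is symmetric and positive definite on }\overline\Omega,\\
h\in L^\infty(0,\infty;L^p(\Omega)),\qquad u_0\in X_p\ \text{ if }\Rey>0.
\end{gathered}
\end{equation}
No initial velocity is prescribed if $\Rey=0$. A \emph{strong solution} on $[0,T]$ is a solution with $\si\in C([0,T];W^{1,p})$ and
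$$
u\in L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p)\ \text{ if }\Rey>0,\qquad u\in L^\infty(0,T;W^{2,p})\ \text{ if }\Rey=0.
$$
In both cases $\grad u$ is bounded and $\si_t\in L^\infty(0,T;L^p)$. The flow $X$ of $u$ consists of volume preserving $C^1$ diffeomorphisms of $\overline\Omega$, and $\si\circ X$ is absolutely continuous in time with values in $W^{1,p}$. This justifies the computations along trajectories below. Unless otherwise stated, constants may depend on $\Omega$, $p$, the parameters and the data, but never on time.

The next proposition collects classical facts on the stationary Stokes system. For (i) and (ii) see \cite[Chapter IV]{Galdi11}. Part (iii) is the rescaled interior and boundary gradient estimate for the homogeneous system; see \cite{Giaquinta82}, \cite{Kang04}.

\begin{prop}\label{stokes}
Let $1<q<\infty$.
\begin{enumerate}
\item[(i)] For a matrix field $F\in L^q$ there is a unique divergence-free $\St F\in W^{1,q}_0$ such that
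$$
\int\grad\St F:\grad\varphi\,dx=-\int F:\grad\varphi\,dx
$$
for all divergence-free $\varphi\in W^{1,q'}_0$. It satisfies $\|\St F\|_{1,q}\leq C\|F\|_q$.
\item[(ii)] For $g\in L^q$, the divergence-free solution of $-\Delta\psi+\grad\pi=g$, $\psi|_{\partial\Omega}=0$, satisfies $\|\psi\|_{2,q}\leq C\|g\|_q$. In particular, $\|\St F\|_{2,q}\leq C\|\grad F\|_q$.
\item[(iii)] Let $x\in\Omega$ and $0<r\leq\operatorname{diam}\Omega$. If $F\in L^2$ vanishes on $\Omega\cap B_r(x)$, then
$$
\|\grad\St F\|_{L^\infty(\Omega\cap B_{r/2}(x))}\leq Cr^{-d/2}\|\grad\St F\|_2\leq Cr^{-d/2}\|F\|_2 .
$$
\end{enumerate}
\end{prop}

We will need the following logarithmic estimate. Its short proof is included because the power of the logarithm is essential.

\begin{prop}\label{logest}
For every $F\in W^{1,p}$,
$$
\|\grad\St F\|_\infty\leq C(1+\|F\|_\infty)\log(e+\|\grad F\|_p).
$$
\end{prop}

Proof: Fix $x\in\Omega$. Let $r_j=2^{-j}\operatorname{diam}\Omega$ and $B_j=B_{r_j}(x)$, and let $\omega_j$ be the supremum of $|F-F(x)|$ on $\Omega\cap B_j$. For $J$ so large that $B_J\subset\Omega$, write
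$$
F-F(x)=\sum_{j=0}^{J-1}F_j+F^J,\qquad F_j=(F-F(x))1_{B_j\setminus B_{j+1}},\qquad F^J=(F-F(x))1_{B_J}.
$$
The operator $\St$ vanishes on constants. By Proposition \ref{stokes}(iii), $|\grad\St F_j|\leq C\omega_j$ on $B_{J+1}$ for $j<J$. Also $\|\grad\St F^J\|_2\leq Cr_J^{d/2}\omega_J$. Hence the mean of $|\grad\St F|$ over $B_{J+1}$ is at most $C\sum_j\omega_j$. Since $\St F\in W^{2,p}\subset C^1$, we can let $J\to\infty$ to obtain
$$
|\grad\St F(x)|\leq C\sum_{j\geq0}\omega_j\leq C\sum_{j\geq0}\min\{\|F\|_\infty,\ \|\grad F\|_p\,r_j^{\gamma}\},\qquad \gamma=1-\frac dp .
$$
We split the sum at the distance $\delta=(e+\|\grad F\|_p)^{-1/\gamma}$. The terms with $r_j\leq\delta$ add up to at most $C$. The number of remaining terms is at most $C\log(e+\|\grad F\|_p)$. \qed

\medskip
For the evolution problem we use maximal regularity; see \cite{Solonnikov77}, \cite{Giga91}, and \cite{Amann00} for the trace space.

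\begin{prop}\label{maxreg}
Let $\Rey>0$, $w_0\in X_p$ and $g\in L^p(0,T;L^p)$. The problem $\Rey\,w_t+Aw=\mathbb Pg$, $w(0)=w_0$, has a unique solution, and
$$
\sup_{t\leq T}\|w\|_{X_p}^p+\int_0^T\big(\|w_t\|_p^p+\|w\|_{2,p}^p\big)dt\leq C\|w_0\|_{X_p}^p+C\int_0^T\|g\|_p^p\,dt,
$$
with $C$ depending only on $\Omega$, $p$ and $\Rey$.
\end{prop}

The local theory follows the usual scheme \cite{Guillope90}, \cite{Fernandez98}.

\begin{prop}\label{local}
Under \eqref{data}, the system (\ref{stress},\ref{incompressible},\ref{momentum}) has a unique strong solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\|\si\|_{1,p}+\Rey\|u\|_{X_p}$ is unbounded on $[0,T^*)$.
\end{prop}

Proof: Let $K$ be a bound for this quantity at $t=0$. Consider the set of divergence-free fields $\tilde u$, vanishing on $\partial\Omega$, with
$$
\|\tilde u\|_{L^p(0,T;W^{2,p})}+\|\tilde u\|_{L^\infty(0,T;W^{1,\infty})}\leq B.
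$$
Along the flow of $\tilde u$, equation \eqref{stress} is an ordinary differential equation in the Banach algebra $W^{1,p}$. The coefficient $L$ has norm $O(BT^{1-1/p})$ in $L^1(0,T;W^{1,p})$. Thus, for $T$ small in terms of $B$ and $K$, there is a symmetric solution with $\|\si\|_{1,p}\leq C(K+1)$, where $C$ does not depend on $B$.

Now let $u$ solve the linear Stokes problem with force $\kappa\grad\cdot\si+h-\Rey\,\tilde u\cdot\grad\tilde u$. This force is bounded in $L^\infty(0,T;L^p)$. By Proposition \ref{maxreg}, or by Proposition \ref{stokes} if $\Rey=0$, the map $\tilde u\mapsto u$ preserves the set if we take first $B$ large and then $T$ small.

For differences, denoted by $\delta$, we have $\|\delta\tilde u\cdot\grad\si\|_2\leq C\|\grad\delta\tilde u\|_2\|\grad\si\|_p$. The energy estimates then give
\begin{align*}
\sup_{t\leq T}\|\delta\si\|_2^2&\leq CT\int_0^T\|\grad\delta\tilde u\|_2^2\,dt,\\
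\Rey\sup_{t\leq T}\|\delta u\|_2^2+\int_0^T\|\grad\delta u\|_2^2\,dt&\leq CT\sup_{t\leq T}\big(\|\delta\si\|_2^2+\Rey\|\delta\tilde u\|_2^2\big).
\end{align*}
For small $T$ the map is a contraction in the norm on the last left-hand side, and the set is complete in that norm by weak compactness. The same estimates give uniqueness. The time $T$ depends on $(u_0,\si_0)$ only through $K$, which proves the last claim. \qed

\medskip
From now on $(u,\si)$ is the maximal solution, all times belong to $[0,T^*)$, and
\begin{equation}\label{vw}
v=\kappa\,\St\si,\qquad w=u-v .
\end{equation}
For $r\geq2$ we also define
$$
\Phi_r(s)=\int_0^s\frac{f(y)^{r-1}}{1+y}\,dy .
$$

\begin{prop}\label{basic}
The matrix $\si$ stays positive definite, and $s\geq s_*$ for a constant $s_*>0$. For $r\in[2,\infty)$,
\begin{equation}\label{frest}
\dt\int\Phi_r(s)\,dx+\int\Phi_r(s)\,dx+\frac18\|f(s)\|_r^r\leq C_r\big(1+\|\grad u\|_r^r\big).
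\end{equation}
Furthermore, for every $q\in(1,\infty)$,
\begin{equation}\label{lqest}
\Rey\|u\|_2^2+\|\si\|_q+\|v\|_{1,q}\leq C_q,
\end{equation}
and for every interval $\mathcal I\subset[0,T^*)$ of length at most one,
\begin{equation}\label{dissipation}
\int_{\mathcal I}\big(\|\grad u\|_2^2+\|f(s)\|_2^2\big)dt\leq C.
\end{equation}
The constants in \eqref{lqest} and \eqref{dissipation} depend on the data only through $\|u_0\|_2$, $\|\si_0\|_\infty$ and $\sup_t\|h\|_2$. They depend on $\Rey$ only through $\max\{1,\Rey\}$.
\end{prop}

Proof: As long as $\si$ is positive definite, $\tr L=0$ and the inequality of arithmetic and geometric means give
$$
D_t\log\det\si=f(s)(\tr\si^{-1}-d)\geq d\,f(s)\big((\det\si)^{-1/d}-1\big).
$$
Hence $\det\si\geq\min\{1,\min\det\si_0\}$. Positivity is therefore preserved, and $s\geq d(\det\si)^{1/d}\geq s_*$.

The trace of \eqref{stress} is
\begin{equation}\label{trace}
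D_ts=2L:\si-f(s)(s-d),\qquad L:\si=(1-\xi)\,\grad u:\si .
\end{equation}
Since $(s-d)/(1+s)\geq1/2$ for $s\geq2d+1$, it follows that
$$
D_t\Phi_r(s)\leq2|\grad u|f(s)^{r-1}-\frac12f(s)^r+C\leq C|\grad u|^r-\frac14f(s)^r+C.
$$
We also have $\Phi_r(s)\leq Cf(s)^{r-1}\leq\frac18f(s)^r+C$. Integration over $\Omega$ gives \eqref{frest}.

Next, let $\kappa'=\kappa/(2-2\xi)$ and $E=\frac\Rey2\|u\|_2^2+\kappa'\int s\,dx$. By \eqref{momentum} and \eqref{trace},
$$
E'+\|\grad u\|_2^2+\kappa'\int f(s)(s-d)\,dx=\int h\cdot u\,dx.
$$
Using $f(s)(s-d)\geq s-C$ and Poincar\'e's inequality, we obtain $E'+cE+\frac14\|\grad u\|_2^2\leq C$. We add a large multiple $m$ of this inequality to \eqref{frest} with $r=2$. The quantity $\mathcal E=mE+\int\Phi_2(s)\,dx$ then satisfies
$$
\mathcal E'+c\,\mathcal E+\|\grad u\|_2^2+\frac18\|f(s)\|_2^2\leq C.
$$
So $\mathcal E$ is bounded and \eqref{dissipation} holds. Finally, $s^q\leq C_q(1+\Phi_2(s))$ for every $q$, because $f$ grows exponentially. This bounds $\|\si\|_q$, and Proposition \ref{stokes}(i) bounds $\|v\|_{1,q}$. \qed

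\section{Global regularity results for creeping flows}\label{sec:3}

We begin with the flows without inertia, in both dimensions. In this case the remainder $w$ in \eqref{vw} only depends on the force, and the whole problem is to control $\grad\si$. We do this for an arbitrary Reynolds number, assuming a bound on $w$, so that the argument can be used again in the next sections.

\begin{thm}\label{Creeping}
Let $d\in\{2,3\}$ and $\Rey=0$. For any data satisfying \eqref{data}, the system (\ref{stress},\ref{incompressible},\ref{momentum}) has a unique strong solution defined for all $t\geq0$. For every $q<\infty$ it satisfies
\begin{equation}\label{uniform}
\sup_{t\geq0}\big(\|\si\|_q+\|\grad u\|_q\big)<\infty,
\end{equation}
and there is a constant $C$ such that
\begin{equation}\label{growth}
\|\si\|_\infty+\log(e+\|\grad u\|_\infty)+\log\log(e+\|\grad\si\|_p)\leq Ce^{Ct}.
\end{equation}
\end{thm}

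The theorem is a consequence of the following proposition.

\begin{prop}\label{conditional}
Let $d\in\{2,3\}$ and $\Rey\geq0$. Assume that there is a constant $K$ such that, on $[0,T^*)$,
\begin{equation}\label{whyp}
\|w(t)\|_{X_p}\leq K,\qquad \int_0^t\|w\|_{2,p}\,d\tau\leq K(1+t).
\end{equation}
Then $T^*=\infty$, and \eqref{uniform} and \eqref{growth} hold.
\end{prop}

\begin{rem}\label{borderline}
The exponential law is borderline for the proof. If $f(s)$ grew like $\exp(s^a)$ with $a<1$, inequality \eqref{osgood} below would become $N'\leq CN(\log N)^{1/a}$, which does not exclude blow-up. For the linear PTT law one only has $\|\si\|_\infty\leq CM$ in place of \eqref{logstress}, and we obtain no conclusion.
\end{rem}

Proof of Proposition \ref{conditional}: Define the nondecreasing functions
$$
M(t)=e+\|\grad u\|_{L^\infty(\Omega\times(0,t))},\qquad N(t)=e+\int_0^tM(\tau)\,d\tau .
$$

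\step{Size of the stress} Fix $t$ and follow a trajectory on $[0,t]$. By \eqref{trace},
$$
D_t\log s\leq2M(t)-\tfrac12f(s)\qquad\text{whenever }s\geq2d.
$$
Thus $s$ decreases whenever $s\geq2d$ and $f(s)>4M(t)$. It follows that $f(s)$ never exceeds the maximum of $f(\|\tr\si_0\|_\infty)$, $f(2d)$ and $4M(t)$. Therefore
\begin{equation}\label{logstress}
\|f(s(t))\|_\infty\leq CM(t),\qquad \|\si(t)\|_\infty\leq\|s(t)\|_\infty\leq C\log M(t).
\end{equation}

\step{Gradient of the stress} Set $a=\log s$ and $n=\si/s$, so that $|n|\leq1$. From \eqref{stress} and \eqref{trace} we find
\begin{equation}\label{an}
\begin{aligned}
D_ta&=2L:n-\phi(a),\\
D_tn&=Ln+nL^T-2(L:n)\,n+\chi(a)(I-d\,n),
\end{aligned}
\end{equation}
where, with $s=e^a$,
$$
\phi(a)=f(s)\Big(1-\frac ds\Big),\qquad \chi(a)=\frac{f(s)}s.
$$
The derivatives of these functions with respect to $a$ are
$$
\phi'(a)=\ep f(s)(s-d)+\frac{d\,f(s)}s,\qquad \chi'(a)=\ep f(s)-\frac{f(s)}s.
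$$
Since $s\geq s_*$, and $f(s)\leq1/\lambda$ for $s\leq d$, we have
\begin{equation}\label{signs}
\phi'(a)\geq-\frac{\ep d}\lambda,\qquad |\chi(a)|+|\chi'(a)|\leq Cf(s).
\end{equation}
The only coefficient of size $s f(s)$ is $\phi'$, and it enters with a favorable sign. Indeed, differentiation of \eqref{an} gives
\begin{align*}
\tfrac12D_t|\grad a|^2&\leq C|\grad u|\big(|\grad a|+|\grad n|\big)|\grad a|+C|\grad^2u||\grad a|-\phi'(a)|\grad a|^2,\\
\tfrac12D_t|\grad n|^2&\leq C\big(|\grad u|+|\chi(a)|\big)|\grad n|^2+C|\grad^2u||\grad n|+C|\chi'(a)||\grad a||\grad n|.
\end{align*}
Let $V=(|\grad a|^2+|\grad n|^2)^{1/2}$. By \eqref{signs} and \eqref{logstress}, we get $D_tV\leq CMV+C|\grad^2u|$, and so
$$
\dt\|V\|_p\leq CM\|V\|_p+C\|\grad^2u\|_p.
$$
From $\grad\si=s(n\grad a+\grad n)$ and \eqref{logstress} we have
\begin{equation}\label{back}
\|\grad\si\|_p\leq C\log M\,\|V\|_p.
\end{equation}
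Proposition \ref{stokes}(ii) then gives $\|\grad^2u\|_p\leq C\log M\,\|V\|_p+\|w\|_{2,p}$. Hence
$$
\dt\|V\|_p\leq CM\|V\|_p+C\|w\|_{2,p}.
$$
We apply Gronwall's inequality, using \eqref{whyp} and $N(t)\geq e+t$, to obtain $\log(e+\|V\|_p)\leq CN$. By \eqref{back},
\begin{equation}\label{gradstress}
\log(e+\|\grad\si\|_p)\leq C(N+\log M).
\end{equation}

\step{Closing the estimate} By \eqref{whyp}, $\|\grad w\|_\infty\leq CK$. Proposition \ref{logest} applied to $v=\kappa\St\si$, together with \eqref{logstress} and \eqref{gradstress}, yields
$$
\|\grad u(t)\|_\infty\leq C\log M(t)\,\big(N(t)+\log M(t)\big).
$$
The right-hand side is nondecreasing in $t$, so it also bounds $M(t)$ after increasing $C$. Since $C\log^2M\leq M/2+C'$, we deduce that $M\leq CN\log M$. Using $\log M\leq2M^{1/2}$, this implies first that $M\leq CN^2$, and then that
\begin{equation}\label{osgood}
N'=M\leq CN\log N.
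\end{equation}
Therefore $\log N\leq e^{Ct}$ and $\log M\leq Ce^{Ct}$. Estimate \eqref{growth} follows from \eqref{logstress} and \eqref{gradstress}.

On bounded time intervals $\|\si\|_{1,p}$ is then bounded, and so is $\|u\|_{X_p}\leq C\|\grad\si\|_p+K$. Proposition \ref{local} gives $T^*=\infty$. Finally, \eqref{uniform} follows from \eqref{lqest} and the bound on $\|\grad w\|_\infty$. \qed

\medskip
Proof of Theorem \ref{Creeping}: If $\Rey=0$, then $w$ solves the stationary Stokes system with force $h$. By Proposition \ref{stokes}(ii), $\|w\|_{2,p}\leq C\|h\|_p$, so \eqref{whyp} holds. \qed

\section{Global regularity results for 2D flows with inertia}\label{sec:4}

When $\Rey>0$, the velocity gradient depends on the whole history of the stress. The previous section leaves no room for an additional loss, so we have to prove \eqref{whyp} without using $\|\si\|_\infty$ or any derivative of $\si$. This is the purpose of the parabolic-elliptic reduction. The first three steps of the proof are valid for $d=2$ and $d=3$.

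\begin{thm}\label{TwoD}
Let $d=2$, and let $\Rey,\kappa,\lambda,\ep>0$ and $\xi\in[0,1)$ be arbitrary. For any data satisfying \eqref{data}, the system (\ref{stress},\ref{incompressible},\ref{momentum}) has a unique strong solution defined for all $t\geq0$. It satisfies \eqref{uniform} and \eqref{growth}.
\end{thm}

\begin{rem}
The remainder $w$ is bounded in $C^1(\overline\Omega)$ uniformly in time. Thus any unbounded growth of $\|\grad u\|_\infty$ as $t\to\infty$ comes from the instantaneous response $v=\kappa\St\si$, and not from inertia.
\end{rem}

Proof:

\step{Parabolic-elliptic reduction} Since $\si\in C([0,T];W^{1,p})$ and $\si_t\in L^\infty(0,T;L^p)$ for $T<T^*$, we have $v\in C([0,T];W^{2,p})$ and $v_t=\kappa\St\si_t$. Subtracting the equation of $v$ from \eqref{momentum} gives the differential form of \eqref{decomposition},
\begin{equation}\label{weq}
\Rey\,w_t+Aw=\mathbb Pg,\qquad g=h-\Rey\,(v_t+u\cdot\grad u),\qquad w(0)\in X_p .
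\end{equation}
The elastic force $\grad\cdot\si$ has disappeared. We claim that
\begin{equation}\label{vt}
\|v_t\|_r\leq C\big(\|\grad u\|_r+\|f(s)\|_r\big),\qquad r\in\{2,p\}.
\end{equation}
Let $\zeta\in L^{r'}$, and let $\psi$ solve the stationary Stokes system with force $\zeta$, so that $\|\psi\|_{2,r'}\leq C\|\zeta\|_{r'}$. Write \eqref{stress} as $\si_t=-u\cdot\grad\si+Z$, where
$$
|Z|\leq C(1+s)\big(|\grad u|+f(s)\big).
$$
By the definition of $\St$,
$$
\int v_t\cdot\zeta\,dx=-\kappa\int\si_t:\grad\psi\,dx=-\kappa\int\si:(u\cdot\grad)\grad\psi\,dx-\kappa\int Z:\grad\psi\,dx .
$$
The integration by parts produces no other terms because of \eqref{incompressible}. Fix $q>\max\{d,r,r'\}$, and define $r_1$ and $r_2$ by
$$
\frac1{r_1}=\frac1r-\frac1q,\qquad \frac1{r_2}=\frac1{r'}-\frac1q.
$$
Then $W^{1,r}\subset L^{r_1}$ and $W^{1,r'}\subset L^{r_2}$. By H\"older's inequality,
\begin{align*}
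\Big|\int v_t\cdot\zeta\,dx\Big|&\leq C\|1+s\|_q\Big(\|u\|_{r_1}\|\grad^2\psi\|_{r'}+\big(\|\grad u\|_r+\|f(s)\|_r\big)\|\grad\psi\|_{r_2}\Big)\\
&\leq C\|1+s\|_q\big(\|\grad u\|_r+\|f(s)\|_r\big)\|\zeta\|_{r'}.
\end{align*}
In view of \eqref{lqest}, this proves \eqref{vt}.

\step{Lipschitz bound for the remainder} We now show that \eqref{whyp} holds provided that
\begin{equation}\label{serrin}
\sup_{t<T^*}\|u\|_{\ell}<\infty\qquad\text{for some }\ell>d.
\end{equation}
We may assume that $\ell\leq p$. By \eqref{lqest}, the norms $\|v\|_\infty$ and $\|\grad v\|_p$ are bounded, and hence so is $\|w\|_\ell$. The Gagliardo--Nirenberg inequalities give
$$
\|w\|_\infty\leq C\|w\|_{2,p}^{\vartheta_1},\qquad \|\grad w\|_p\leq C\|w\|_{2,p}^{\vartheta_2},
$$
where
$$
\vartheta_1=\frac{d/\ell}{2+d/\ell-d/p},\qquad \vartheta_2=\frac{1+d/\ell-d/p}{2+d/\ell-d/p}.
$$
Here $\vartheta_2\geq1/2$ because $\ell\leq p$, and $\vartheta=\vartheta_1+\vartheta_2<1$ because $\ell>d$. Consequently
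\begin{equation}\label{sublinear}
\|w\|_p+\|\grad u\|_p+\|u\cdot\grad u\|_p\leq C(1+\|w\|_{2,p})^\vartheta .
\end{equation}
Let $T<T^*$. We multiply \eqref{frest}, with $r=p$, by $e^t$ and integrate to get
$$
\int_0^Te^t\|f(s)\|_p^p\,dt\leq C+C\int_0^Te^t\big(1+\|\grad u\|_p^p\big)dt .
$$
Together with \eqref{vt} and \eqref{sublinear}, this yields
$$
\int_0^Te^t\big(\|g\|_p^p+\|w\|_p^p\big)dt\leq C+C\int_0^Te^t(1+\|w\|_{2,p})^{\vartheta p}\,dt .
$$
The field $e^{t/p}w$ solves \eqref{weq} with $g$ replaced by $e^{t/p}(g+\Rey\,w/p)$. By Proposition \ref{maxreg} and Young's inequality,
\begin{align*}
e^T\|w(T)\|_{X_p}^p+\int_0^Te^t\|w\|_{2,p}^p\,dt&\leq C+C\int_0^Te^t(1+\|w\|_{2,p})^{\vartheta p}\,dt\\
&\leq Ce^T+\frac12\int_0^Te^t\|w\|_{2,p}^p\,dt .
\end{align*}
The last integral is finite and can be absorbed. We conclude that
$$
\|w(T)\|_{X_p}^p+\int_0^Te^{t-T}\|w\|_{2,p}^p\,dt\leq C
$$
for all $T<T^*$. In particular, the integral of $\|w\|_{2,p}$ over any interval of length at most one is bounded. This proves \eqref{whyp}.

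\step{Energy inequality for the remainder} Let $y=\|\grad w\|_2^2$. By \eqref{lqest}, $\|v\|_\infty+\|\grad v\|_4\leq C$. Hence
$$
\|u\cdot\grad u\|_2\leq\|w\cdot\grad w\|_2+\|v\|_\infty\|\grad u\|_2+\|w\|_4\|\grad v\|_4\leq\|w\cdot\grad w\|_2+C(1+y^{1/2}).
$$
We test \eqref{weq} with $Aw$ and use \eqref{vt} with $r=2$ to find
\begin{equation}\label{h1}
\Rey\,y'+\|Aw\|_2^2\leq\|g\|_2^2\leq C+C\,\Rey^2\big(y+\|f(s)\|_2^2+\|w\cdot\grad w\|_2^2\big).
\end{equation}
The constant has the same dependence on the data and on $\Rey$ as those in \eqref{lqest}.

\step{Conclusion for $d=2$} By \eqref{lqest}, $\|w\|_2$ is bounded. Ladyzhenskaya's inequality and Proposition \ref{stokes}(ii) give
$$
\|w\cdot\grad w\|_2^2\leq\|w\|_4^2\|\grad w\|_4^2\leq C\|w\|_2\,y\,\|Aw\|_2\leq Cy\|Aw\|_2 .
$$
Thus \eqref{h1} implies
$$
y'\leq C(1+y)\,y+C\big(1+\|f(s)\|_2^2\big).
$$
By \eqref{dissipation} and \eqref{lqest}, the integrals of $y$ and of $\|f(s)\|_2^2$ over intervals of length at most one are uniformly bounded. For $t\leq1$ we apply Gronwall's inequality starting at time zero. For $t>1$ we start at a time in $[t-1,t]$ where $y\leq C$. In both cases $y(t)\leq C$.

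Hence $\|u\|_4$ is bounded on $[0,T^*)$, which is \eqref{serrin}. The second step gives \eqref{whyp}, and Proposition \ref{conditional} finishes the proof. \qed

\section{Local and global regularity results for 3D flows with inertia}\label{sec:5}

In three dimensions some restriction is to be expected, since for $\kappa=0$ equations (\ref{incompressible},\ref{momentum}) are the Navier--Stokes system. The next theorem shows that the elastic stress adds no further obstruction. A singularity requires the velocity itself to become unbounded, and this cannot happen if inertia is small.

\begin{thm}\label{ThreeD}
Let $d=3$ and $\Rey>0$. Assume \eqref{data}, and let $(u,\si)$ be the maximal strong solution of (\ref{stress},\ref{incompressible},\ref{momentum}). If $T^*<\infty$, then
$$
\limsup_{t\to T^*}\|u(t)\|_\ell=\infty\qquad\text{for every }\ell>3.
$$
Furthermore, for each $B>0$ there is $\Rey_0>0$, depending only on $B$, $\Omega$, $\kappa$, $\lambda$, $\ep$ and $\xi$, with the following property. If $\Rey\leq\Rey_0$ and
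$$
\|u_0\|_{1,2}+\|\si_0\|_\infty+\sup_{t\geq0}\|h\|_2\leq B,
$$
then $T^*=\infty$, and the solution satisfies \eqref{uniform} and \eqref{growth}.
\end{thm}

\begin{rem}
The number $B$ and the Weissenberg number $\lambda$ are arbitrary, and the threshold $\Rey_0$ is independent of $\grad\si_0$ and of time. The theorem therefore covers strongly elastic flows that are kept away from equilibrium by a force that does not decay.
\end{rem}

Proof:

\step{Continuation criterion} If $\|u\|_\ell$ is bounded on $[0,T^*)$ for some $\ell>3$, then \eqref{whyp} holds by the second step in the proof of Theorem \ref{TwoD}. Proposition \ref{conditional} gives $T^*=\infty$, together with \eqref{uniform} and \eqref{growth}.

\step{Global existence} Let $\Rey\leq1$. In this step the constants depend only on $B$, $\Omega$, $\kappa$, $\lambda$, $\ep$ and $\xi$. In three dimensions,
$$
\|w\cdot\grad w\|_2^2\leq\|w\|_6^2\|\grad w\|_3^2\leq Cy^{3/2}\|Aw\|_2,\qquad \|Aw\|_2^2\geq2c\,y .
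$$
By \eqref{h1} and Young's inequality,
$$
\Rey\,y'+c\,y\leq C_1+C_1\Rey^2\|f(s)\|_2^2+C_1\big(\Rey^2y+\Rey^4y^3\big).
$$
As long as $\Rey^2y+\Rey^4y^3\leq1$, integration of this inequality gives
$$
y(t)\leq y(0)+\frac{2C_1}c+C_1\int_0^te^{-c(t-\tau)}\|f(s)\|_2^2\,d\tau\leq Y.
$$
We have used $\Rey\leq1$, estimate \eqref{dissipation}, and the bound $y(0)^{1/2}\leq\|\grad u_0\|_2+\kappa\|\si_0\|_2$. The constant $Y$ does not depend on $\Rey$.

Choose $\Rey_0\leq1$ such that $\Rey_0^2Y+\Rey_0^4Y^3<1$. If $\Rey\leq\Rey_0$, the continuity of $y$ shows that $y\leq Y$ on all of $[0,T^*)$. Then $\|u\|_6\leq\|v\|_6+CY^{1/2}$ is bounded, and the first step applies. \qed

\begin{thebibliography}{99}

\bibitem{Amann00} H. Amann. On the strong solvability of the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 2 (2000), 16--98.

\bibitem{Beale84} J. T. Beale, T. Kato, A. Majda. Remarks on the breakdown of smooth solutions for the 3-D Euler equations. \emph{Comm. Math. Phys.} 94 (1984), 61--66.

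\bibitem{Bulicek22} M. Bul\'i\v{c}ek, T. Los, Y. Lu, J. M\'alek. On planar flows of viscoelastic fluids of Giesekus type. \emph{Nonlinearity} 35 (2022), 6557--6604.

\bibitem{Chemin01} J.-Y. Chemin, N. Masmoudi. About lifespan of regular solutions of equations related to viscoelastic fluids. \emph{SIAM J. Math. Anal.} 33 (2001), 84--112.

\bibitem{Chen19} Y. Chen, W. Luo, Z. Yao. Blow up and global existence for the periodic Phan-Thien--Tanner model. \emph{J. Differential Equations} 267 (2019), 6758--6782.

\bibitem{Chupin14} L. Chupin. Global existence results for some viscoelastic models with an integral constitutive law. \emph{SIAM J. Math. Anal.} 46 (2014), 1859--1873.

\bibitem{Chupin18} L. Chupin. Global strong solutions for some differential viscoelastic models. \emph{SIAM J. Appl. Math.} 78 (2018), 2919--2949.

\bibitem{Constantin12} P. Constantin, M. Kliegl. Note on global regularity for two-dimensional Oldroyd-B fluids with diffusive stress. \emph{Arch. Ration. Mech. Anal.} 206 (2012), 725--740.

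\bibitem{Constantin08} P. Constantin, N. Masmoudi. Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D. \emph{Comm. Math. Phys.} 278 (2008), 179--191.

\bibitem{Fattal04} R. Fattal, R. Kupferman. Constitutive laws for the matrix-logarithm of the conformation tensor. \emph{J. Non-Newtonian Fluid Mech.} 123 (2004), 281--285.

\bibitem{Fernandez98} E. Fern\'andez-Cara, F. Guill\'en, R. R. Ortega. Some theoretical results concerning non Newtonian fluids of the Oldroyd kind. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 26 (1998), 1--29.

\bibitem{Galdi11} G. P. Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}. Second edition, Springer, 2011.

\bibitem{Gancedo20} F. Gancedo, E. Garc\'ia-Ju\'arez. Regularity results for viscous 3D Boussinesq temperature fronts. \emph{Comm. Math. Phys.} 376 (2020), 1705--1736.

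\bibitem{Giaquinta82} M. Giaquinta, G. Modica. Non linear systems of the type of the stationary Navier--Stokes system. \emph{J. Reine Angew. Math.} 330 (1982), 173--214.

\bibitem{Giga91} Y. Giga, H. Sohr. Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains. \emph{J. Funct. Anal.} 102 (1991), 72--94.

\bibitem{Groisman00} A. Groisman, V. Steinberg. Elastic turbulence in a polymer solution flow. \emph{Nature} 405 (2000), 53--55.

\bibitem{Guillope90} C. Guillop\'e, J.-C. Saut. Existence results for the flow of viscoelastic fluids with a differential constitutive law. \emph{Nonlinear Anal.} 15 (1990), 849--869.

\bibitem{Hmidi10} T. Hmidi, S. Keraani, F. Rousset. Global well-posedness for a Boussinesq--Navier--Stokes system with critical dissipation. \emph{J. Differential Equations} 249 (2010), 2147--2174.

\bibitem{Kang04} K. Kang. On regularity of stationary Stokes and Navier--Stokes equations near boundary. \emph{J. Math. Fluid Mech.} 6 (2004), 78--101.

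\bibitem{Kupferman08} R. Kupferman, C. Mangoubi, E. S. Titi. A Beale--Kato--Majda breakdown criterion for an Oldroyd-B fluid in the creeping flow regime. \emph{Commun. Math. Sci.} 6 (2008), 235--256.

\bibitem{Lei10} Z. Lei, N. Masmoudi, Y. Zhou. Remarks on the blowup criteria for Oldroyd models. \emph{J. Differential Equations} 248 (2010), 328--341.

\bibitem{Lions00} P.-L. Lions, N. Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. \emph{Chinese Ann. Math. Ser. B} 21 (2000), 131--146.

\bibitem{Liu18} J. Liu, S. Wang. Initial-boundary value problem for 2D micropolar equations without angular viscosity. \emph{Commun. Math. Sci.} 16 (2018), 2147--2165.

\bibitem{Masmoudi11} N. Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. \emph{J. Math. Pures Appl.} 96 (2011), 502--520.

\bibitem{McLeish98} T. C. B. McLeish, R. G. Larson. Molecular constitutive equations for a class of branched polymers: the pom-pom polymer. \emph{J. Rheol.} 42 (1998), 81--110.

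\bibitem{Miao26} Q. Miao, J. Yang. Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number. arXiv:2607.13803, 2026.

\bibitem{Otto08} F. Otto, A. E. Tzavaras. Continuity of velocity gradients in suspensions of rod-like molecules. \emph{Comm. Math. Phys.} 277 (2008), 729--758.

\bibitem{PT78} N. Phan-Thien. A nonlinear network viscoelastic model. \emph{J. Rheol.} 22 (1978), 259--283.

\bibitem{PTT77} N. Phan-Thien, R. I. Tanner. A new constitutive equation derived from network theory. \emph{J. Non-Newtonian Fluid Mech.} 2 (1977), 353--365.

\bibitem{Renardy09} M. Renardy. Global existence of solutions for shear flow of certain viscoelastic fluids. \emph{J. Math. Fluid Mech.} 11 (2009), 91--99.

\bibitem{Renardy21} M. Renardy, B. Thomases. A mathematician's perspective on the Oldroyd B model: progress and future challenges. \emph{J. Non-Newtonian Fluid Mech.} 293 (2021), 104573.

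\bibitem{Solonnikov77} V. A. Solonnikov. Estimates for solutions of nonstationary Navier--Stokes equations. \emph{J. Soviet Math.} 8 (1977), 467--529.

\bibitem{Yudovich95} V. I. Yudovich. Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid. \emph{Math. Res. Lett.} 2 (1995), 27--38.

\end{thebibliography}

\end{document}
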